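\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Finite deviation of geodesics and the limit of the linear theory in a gravitational wave of the Bianchi type VI universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The deviation of geodesics inside a strong plane gravitational wave is found without expansion in the separation, the relative velocity or the wave amplitude. The deviation vector and the tidal acceleration are expressed through the root of one scalar equation, and the metric is obtained exactly in the Fermi frame of a freely falling observer. For the vacuum waves of the Bianchi type IV, VI and VII universes this solution determines when the known linear solutions can be trusted. For types IV and VII, and for type VI with exponents $0\le q<p\le 1$, the series of higher-order deviations converges on a fixed ball of initial data for all future times. For the remaining type VI waves the radius of convergence is of exact order $\tau^{1-s}$, where $s=\max(p,1-q)>1$ and $\tau$ is the observer's time. In these waves the motion is determined beyond the radius of convergence as well. The linear theory gives a transverse separation growing as $\tau^{s}$. The true separation of a generic particle becomes longitudinal, and its length is asymptotic to $\tau$.
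\end{abstract}

\section{Introduction}

A gravitational wave reveals itself through the relative motion of free particles. For the weak waves that reach detectors, the linear equation of geodesic deviation describes this motion well. A primordial wave may be strong and may act on matter for an unlimited time. Exact models of such waves therefore call for a description of the relative motion that remains valid after the particles have moved far apart.

Vacuum plane waves with the symmetry of Bianchi universes of types IV, VI and VII provide such models \cite{Siklos,OOF}. They belong to the Shapovalov wave spacetimes of type III. Osetrin, Osetrin and Osetrina solved the linear deviation equation and found the tidal accelerations for type VI \cite{VI}, for types IV and VII \cite{IV,VII}, and later for general Shapovalov type III waves \cite{Sym}. Zhao and Cao \cite{ZC} classified the late-time behaviour of the linear transverse motion by the decay of the wave profile.

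Several results go beyond the linear equation. Higher-order deviation equations were derived by Hodgkinson \cite{Hod}, Ba\.za\'nski \cite{Baz} and Vines \cite{Vines}, and Kim \cite{Kim} gave their expansion to all orders. Flanagan, Grant, Harte and Nichols \cite{FGHN} computed the deviation to all orders for a plane wave burst, with the separation measured in the flat regions before and after it. The Bianchi waves have no flat regions. Inside the wave, Rakhmanov \cite{Rakh} constructed Fermi coordinates to all orders in distance and to first order in the amplitude. His construction uses the profile averaged between two phases and an implicit equation for the observer's time, and Section~\ref{sec:int} is its nonlinear counterpart. Finally, Bini and Mashhoon \cite{BM} showed that the velocities of free particles, measured by local static observers, line up with a plane wave where a transverse scale factor tends to zero. The alignment found below concerns the separation from one observer at late times.

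In this paper we obtain three results which, to our knowledge, are new.
\begin{enumerate}
\item The deviation vector, the tidal acceleration and the Fermi metric are found inside a plane wave of any amplitude, profile and polarization, for finite separation and relative velocity (equations (\ref{master}), (\ref{acc}) and (\ref{fermi})). The linear solutions of \cite{VI,IV,VII} are the first term of the expansion of this solution.
\item For the Bianchi waves, the radius of convergence of the deviation series stays bounded below in the future if and only if a certain exponent $s$ is at most $1$. Otherwise it is of exact order $\tau^{1-s}$ (equations (\ref{remainder}) and (\ref{radius})). In the angular parameters of \cite{VI}, the linear solution fails precisely when
\[
|\cos\beta|+\sin\alpha\sin\beta>1 .
\]
\item In that range, for small initial data, the finite deviation exists, is unique for all future times and follows an explicit curve with a uniform error bound (equations (\ref{profile1})--(\ref{profile2})). Its late-time law is found for generic data of any size (equations (\ref{late1})--(\ref{late2})).
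\end{enumerate}

\section{Plane wave spacetimes and finite deviation of geodesics}

We first collect the standard facts that will be needed. In the privileged (Rosen) coordinate system a plane wave has the metric
\begin{equation}\label{metric}
ds^2=2\,du\,dv-dy^T\gamma(u)\,dy .
\end{equation}
Here $u=x^0$ is the wave variable, $v=x^1$, and $y=(y_1,y_2)^T=(x^2,x^3)^T$. The matrix $\gamma$ is smooth and positive definite on an interval containing the reference phase $u=1$. The speed of light is unity, and a prime denotes the derivative of a function of one variable.

With an affine parameter $\sigma$, the geodesic equations are
\begin{equation}\label{geo}
\frac{d^2u}{d\sigma^2}=0,\qquad
\gamma\frac{dy}{d\sigma}=\varpi=\mathrm{const},\qquad
\frac{d^2v}{d\sigma^2}=\frac12\,\varpi^T(\gamma^{-1})'\varpi .
\end{equation}
Every timelike geodesic can therefore be written as
\begin{equation}\label{traj}
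y(u)=y_*+\int_1^u\gamma^{-1}(t)\,k\,dt,\qquad
v(u)=\frac u2+z(u),\qquad
z(u)=z_0+\frac{bu}{2}+\frac12\,k\cdot y(u).
\end{equation}
Its proper time is $\sqrt{1+b}\;u$, where $b>-1$. We call the six constants
\[
w=(y_*,k,z_0,b)
\]
the initial data of the particle.

For any geodesic (\ref{traj}), marked by bars, the map
\[
y\to y-\bar y(u),\qquad v\to v-\bar k\cdot y+\tfrac12\,\bar k\cdot\bar y(u)-\bar z_0
\]
preserves (\ref{metric}) and removes $\bar y_*$, $\bar k$ and $\bar z_0$. Opposite rescalings of $u$ and $v$ remove $\bar b$. Hence we lose no generality in taking the base geodesic, that of the observer, to be
\begin{equation}\label{base}
u=\tau,\qquad v=\tau/2,\qquad y=0 .
\end{equation}

Choose a matrix $E(u)$ such that $E^TE=\gamma$ and $\Omega=E'E^{-1}$ is symmetric. Then $e_{(Z)}=-\partial_u+\frac12\partial_v$ and the columns $e_{(1)},e_{(2)}$ of $E^{-1}$ form an orthonormal spatial frame, parallel along (\ref{base}). The vector $e_{(Z)}$ points in the direction of propagation of the wave. The substitution $x=Ey$, $V=v+\frac12x^T\Omega x$ gives the Brinkmann form
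\begin{equation}\label{brink}
ds^2=2\,du\,dV-x^TK(u)\,x\,du^2-dx^Tdx,\qquad K=\Omega'+\Omega^2 .
\end{equation}
The vacuum Einstein equations reduce to $\operatorname{tr}K=0$.

The \emph{rest space} of the observer at time $\tau$ consists of the geodesics orthogonal to (\ref{base}) at that moment. The point reached at $\sigma=1$ with initial tangent
\begin{equation}\label{eta}
\eta=Z\,e_{(Z)}+X_1e_{(1)}+X_2e_{(2)}
\end{equation}
has Fermi coordinates $(\tau,Z,X)$ \cite{MM}. If this point lies on the world line of a second particle, then $\eta(\tau)$ is the \emph{finite deviation vector} of that particle. Its length $|\eta|=(Z^2+|X|^2)^{1/2}$ is the proper distance to the particle. The tidal acceleration $D^2\eta/d\tau^2$ has components $(d^2Z/d\tau^2,\,d^2X/d\tau^2)$.

The expansion $\eta=\eta^{(1)}+\eta^{(2)}+\dots$ in homogeneous polynomials of $w$ is the \emph{deviation series}. Its radius of convergence $\varrho(\tau)$ is the radius of the largest open ball of real data, centred at $w=0$, on which it converges.

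\section{Gravitational waves of Bianchi universes in Einstein's theory}\label{sec:bianchi}

The Bianchi waves are homogeneous plane waves \cite{Siklos,OOF,BO} of the form
\begin{equation}\label{hom}
\gamma(u)=(u^A)^T\gamma(1)\,u^A,\qquad u>0,
\end{equation}
with a constant real matrix $A$. The homogeneity group is generated by $\partial_{y_1}$, $\partial_{y_2}$ and $-u\partial_u+v\partial_v+(Ay)\cdot\partial_y$. The last vector shows that the rescaling used in (\ref{base}) can be made by an isometry.

Write $\gamma(1)=E_0^TE_0$ and
\[
E_0AE_0^{-1}=\frac{1+c}{2}+\Sigma+\frac{\kappa}{2}J,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
where $\Sigma$ is symmetric and traceless. We may take
\begin{equation}\label{E}
E(u)=R(u)E_0u^A,\qquad R(u)=\exp\bigl(-\tfrac12\kappa J\log u\bigr).
\end{equation}
Indeed, $\Omega=u^{-1}R\bigl(\frac{1+c}2+\Sigma\bigr)R^T$ is symmetric. Since $J\Sigma=-\Sigma J$,
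\begin{equation}\label{K}
K=u^{-2}RK_0R^T,\qquad K_0=\Sigma^2-\frac{1-c^2}{4}+(c-\kappa J)\Sigma .
\end{equation}
The vacuum equations give $\Sigma^2=(1-c^2)/4$. The eigenvalues of $A$ are then
\begin{equation}\label{pq}
p=\frac{1+c+d}{2},\qquad q=\frac{1+c-d}{2},\qquad c^2+d^2+\kappa^2=1,
\end{equation}
and those of $K_0$ are $\pm k_0$, where $k_0=\frac12\sqrt{(1-c^2)(1-d^2)}$.

We exclude flat spacetime, so that $c^2<1$ and $d^2<1$. Type VI corresponds to $d>0$, type IV to $d=0$, and type VII to imaginary $d$.

The type VI wave of \cite{VI} has $A=\operatorname{diag}(p,q)$ and
\begin{equation}\label{VI}
\gamma^{-1}=\begin{pmatrix}u^{-2p}&-a\,u^{-p-q}\\-a\,u^{-p-q}&u^{-2q}\end{pmatrix},\qquad
E_0=\frac1{\sin\alpha}\begin{pmatrix}1&\cos\alpha\\0&\sin\alpha\end{pmatrix},
\end{equation}
\begin{equation}\label{angles}
a=\cos\alpha,\quad c=\cos\beta,\quad d=\sin\alpha\sin\beta,\quad \kappa=\cos\alpha\sin\beta,\qquad 0<\alpha,\beta<\pi .
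\end{equation}
Its polarization is constant when $\kappa=0$ and rotates otherwise.

A constant rotation of $x$ brings $K_0$ to $\operatorname{diag}(k_0,-k_0)$, and a reflection reverses $\kappa$. Consequently, for $c\ne0$ and $d>0$, the substitutions
\begin{equation}\label{sym}
c\to-c,\qquad (|c|,d)\to(d,|c|)
\end{equation}
give isometric waves. The isometry preserves $u$ and the observer. It changes $w$ by an invertible linear map, because in the coordinates (\ref{brink}) a trajectory is fixed by $x(1)$, $x'(1)$ and the relation $V=z_0+\frac12(1+b)u+\frac12x\cdot x'$.

The behaviour of the deviation will be governed by the exponent
\begin{equation}\label{s}
s=\max\{\operatorname{Re}p,\;1-\operatorname{Re}q\}=\frac{1+|c|+\operatorname{Re}d}{2}.
\end{equation}
For types IV and VII we always have $s<1$. For type VI we have $s>1$ exactly when $p>1$ or $q<0$. This includes every curved wave with $\alpha=\pi/2$.

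\section{Integration of the finite deviation of geodesics}\label{sec:int}

In this section and the next, $\gamma(u)$ is arbitrary. Define
\begin{equation}\label{M}
\Lambda(u,\tau)=\int_0^1\gamma^{-1}\bigl((1-\sigma)\tau+\sigma u\bigr)\,d\sigma,\qquad M=\Lambda^{-1}.
\end{equation}
The positive definite matrix $M$ is the harmonic mean of $\gamma$ between the two phases. It is familiar from the world function of a plane wave (see \cite{HD}). Subscripts $u$ and $\tau$ denote partial derivatives at a fixed value of the other variable.

The geodesic with initial tangent (\ref{eta}) has $du/d\sigma=-Z$ and $\varpi=E^T(\tau)X$. Integrating (\ref{geo}) from $\sigma=0$ to $\sigma=1$, and using $\Lambda_\tau=\int_0^1(1-\sigma)(\gamma^{-1})'d\sigma$, we find its end point:
\begin{equation}\label{map}
u=\tau-Z,\qquad y=\Lambda\varpi,\qquad v=\frac{\tau+Z}{2}+\frac12\,\varpi^T\Lambda_\tau\varpi .
\end{equation}
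Since $M_\tau=-M\Lambda_\tau M$, the last relation is equivalent to
\begin{equation}\label{vrel}
v=\tau-\frac u2-\frac12\,y^TM_\tau\,y .
\end{equation}
We now require the end point to lie on the trajectory (\ref{traj}), and put
\begin{equation}\label{PsiXi}
\Psi(u,\tau)=z(u)+\frac12\,y(u)^TM_\tau(u,\tau)\,y(u),\qquad
\Xi(u,\tau)=E^{-T}(\tau)\,M(u,\tau)\,y(u).
\end{equation}

\emph{Thus, the particle meets the rest space of time $\tau$ at the phase $u$ if and only if the first of the following equations holds, and the other two give its finite deviation vector:}
\begin{equation}\label{master}
\tau-u=\Psi(u,\tau),\qquad Z=\tau-u,\qquad X=\Xi(u,\tau).
\end{equation}

Where $1+\Psi_u\neq0$, implicit differentiation gives $\dot u=du/d\tau=(1-\Psi_\tau)/(1+\Psi_u)$. A second differentiation gives the exact tidal acceleration:
\begin{equation}\label{acc}
\ddot Z=\frac{\Psi_{\tau\tau}+2\Psi_{u\tau}\dot u+\Psi_{uu}\dot u^2}{1+\Psi_u},\qquad
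\ddot X=\Xi_{\tau\tau}+2\,\Xi_{u\tau}\dot u+\Xi_{uu}\dot u^2-\Xi_u\ddot Z .
\end{equation}

For the type VI wave all these functions are elementary. Set
\[
m=c+d=2p-1,\qquad n=c-d=2q-1,\qquad
I_r=\frac{u^{-r}-\tau^{-r}}{r},\qquad I_0=\log\frac\tau u .
\]
Then
\begin{equation}\label{MVI}
\int_u^\tau\gamma^{-1}dt=\begin{pmatrix}I_m&-aI_c\\-aI_c&I_n\end{pmatrix},\qquad
M=\frac{\tau-u}{I_mI_n-a^2I_c^2}\begin{pmatrix}I_n&aI_c\\aI_c&I_m\end{pmatrix}.
\end{equation}
The cases $p+q=1$, $p=1/2$ and $q=1/2$, which are treated separately in \cite{VI}, are included through $I_0$.

For analytic $\gamma$ and small $w$, equation (\ref{master}) has one root near $u=\tau$. Lagrange's inversion formula, applied to $f=\tau-u$ and $f=\Xi$, gives $Z$ and $X$ as
\begin{equation}\label{lagr}
\Bigl[f+\sum_{j\ge1}\frac{(-1)^j}{j!}\,\partial_u^{\,j-1}\bigl(\Psi^j f_u\bigr)\Bigr]_{u=\tau}.
\end{equation}
Since $\Psi=O(|w|)$, every order of the deviation series is a finite sum. At $u=\tau$ we have $M=\gamma$ and $M_u=M_\tau=\gamma'/2$. With $x=E(\tau)y(\tau)$, the first two orders are
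\begin{equation}\label{orders}
Z^{(1)}=z_0+\frac{b\tau}{2},\qquad X^{(1)}=x,\qquad
Z^{(2)}=\frac{x\cdot x'-bZ^{(1)}}{2},\qquad X^{(2)}=-Z^{(1)}x' .
\end{equation}
Here $x''=Kx$, so the first order is the general solution of the linear deviation equation orthogonal to the base geodesic. This is the quantity computed in \cite{VI,IV,VII}. The second order contains the longitudinal motion known for weak waves \cite{BG}.

\section{The Fermi coordinate system}

Equations (\ref{map}) also give the transition from the laboratory coordinates $(\tau,Z,X)$ to the privileged ones. Substituting them in (\ref{metric}), we obtain the exact Fermi metric
\begin{equation}\label{fermi}
ds^2=d\tau^2-dZ^2+(d\tau-dZ)\,d\bigl(\varpi^T\Lambda_\tau\varpi\bigr)
-d(\Lambda\varpi)^T\,\gamma(\tau-Z)\,d(\Lambda\varpi),
\end{equation}
where $\varpi=E^T(\tau)X$, and $\Lambda$ and $\Lambda_\tau$ are taken at $(\tau-Z,\tau)$.

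To find the determinant we factor the transition as $(\tau,Z,X)\to(\tau,u,y)\to(v,u,y)$. The first step has Jacobian $\pm\det\Lambda\,\det E(\tau)$. By (\ref{vrel}), the second has Jacobian
\begin{equation}\label{D}
\mathcal D=1-\frac12\,y^TM_{\tau\tau}\,y,\qquad y=\Lambda E^T(\tau)X .
\end{equation}
Hence $\sqrt{-g}=|\mathcal D\,\det E(u)\det E(\tau)|\det\Lambda$.

\emph{Thus, for each $\tau$ and $Z$ the Fermi system degenerates exactly on the conic $\mathcal D=0$ in the $X$ plane.}

For example, at $u=\tau$ we have $\Lambda_\tau=\frac12(\gamma^{-1})'$ and $\Lambda_{\tau\tau}=\frac13(\gamma^{-1})''$. This gives
\[
M_{\tau\tau}=\tfrac13\gamma''-\tfrac16\gamma'\gamma^{-1}\gamma'=\tfrac23E^TKE,\qquad
\mathcal D\big|_{Z=0}=1-\tfrac13X^TK(\tau)X .
\]
In a Bianchi wave, the nearest degenerate points with $Z=0$ lie at the distance $\tau\sqrt{3/k_0}$ from the observer.

\section{Case I: convergence for all future times ($s\le1$)}

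From now on the wave is one of those in Section~\ref{sec:bianchi}. The letter $C$ denotes positive constants that depend only on the wave. We keep $s$ arbitrary until the end of this section.

By (\ref{hom}), the map $(u,v,y)\to(u/\tau,\,v/\tau,\,\tau^{A-1}y)$ multiplies the metric by $\tau^{-2}$. It preserves the base geodesic and takes the moment $\tau$ to the moment $1$. It takes the particle with data $w$ to the particle with data
\begin{equation}\label{W}
W(\tau)=\bigl(\tau^{A-1}y(\tau),\ \tau^{-A^T}k,\ z_0/\tau,\ b\bigr).
\end{equation}
Let $\mathcal F(w)$ denote $(Z,X)$ at $\tau=1$, on the branch with $\mathcal F(0)=0$. Taking the frame (\ref{E}) into account, we have
\begin{equation}\label{self}
\bigl(Z(\tau),\,R^{-1}(\tau)X(\tau)\bigr)=\tau\,\mathcal F\bigl(W(\tau)\bigr).
\end{equation}
Equation (\ref{master}) is analytic, and $1+\Psi_u=1$ at $w=0$. By the implicit function theorem, $\mathcal F$ is holomorphic and bounded on a complex ball $|W|\le2r_1$.

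The four blocks of $W$ satisfy $W(1)=w$ and
\[
\tau W_1'=(A-1)W_1+\gamma^{-1}(1)W_2,\qquad \tau W_2'=-A^TW_2,\qquad \tau W_3'=-W_3,\qquad W_4'=0 .
\]
The system for $(W_1,W_2)$ has the exponents $p-1$, $q-1$, $-p$, $-q$, that is, $(\pm c\pm d-1)/2$. Their largest real part is $s-1$. If $s<1$, its solutions are bounded. If $s\ge1$, then $c\neq0$ and $d>0$, so the leading exponent is simple and carries no logarithm. In all cases
\[
|W(\tau)|\le C\,\Gamma(\tau)\,|w|,\qquad \Gamma(\tau)=\max(1,\tau^{s-1}),\qquad \tau\ge1 .
\]

Put $r_0=r_1/C$ with this constant $C$. Cauchy's inequalities for $\mathcal F$ give $|\eta^{(i)}|\le C\tau(\Gamma|w|/2r_0)^i$. For $\Gamma|w|\le r_0$ the series therefore converges to the exact solution, and for every $j$
\begin{equation}\label{remainder}
\Bigl|\eta(\tau)-\sum_{i=1}^{j}\eta^{(i)}(\tau)\Bigr|\le C\tau\left(\frac{\Gamma(\tau)\,|w|}{2r_0}\right)^{j+1}.
\end{equation}
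For $s\le1$ we have $\Gamma\equiv1$.

\emph{Thus, in all waves of types IV and VII, and in the type VI waves with $0\le q<p\le1$, the deviation series converges on the fixed ball $|w|\le r_0$ for all $\tau\ge1$. The error of the linear solution is at most $C\tau|w|^2$.}

\section{Case II: breakdown of the linear theory ($s>1$)}

Here the wave is of type VI. By (\ref{sym}) we may assume $c\ge d>0$, and all constants below refer to this representative. Then
\begin{equation}\label{range}
s=p<1.21,\qquad 0\le n<1<m\le\sqrt2,\qquad \tfrac12\le q<1,\qquad c>\tfrac12,\qquad d\le\tfrac1{\sqrt2}.
\end{equation}
We use the variable $\theta=\log(\tau/u)$ and the notation
\[
\mathcal Q(\theta)=M_\tau(1,e^\theta),\qquad Q(\theta)=\mathcal Q_{11}(\theta).
\]
It follows from (\ref{hom}) that
\begin{equation}\label{scal}
M(u,\tau)=u^AM(1,e^\theta)\,u^A,\qquad M_\tau(u,\tau)=u^{-1}\,u^A\mathcal Q(\theta)\,u^A .
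\end{equation}

\subsection{Positivity and bounds of the matrix $\mathcal Q$}

From (\ref{VI}),
\[
-u\,(\gamma^{-1})'=u^{-A}\begin{pmatrix}1+m&-a(1+c)\\-a(1+c)&1+n\end{pmatrix}u^{-A}.
\]
Since $d^2=(1-a^2)(1-c^2)$, the middle matrix has determinant $2c(1+c)(1-a^2)>0$. So $(\gamma^{-1})'$ and $\Lambda_\tau$ are negative definite, and $\mathcal Q(\theta)$ is positive definite for every $\theta$.

Write $M(1,t)=(t-1)N^{-1}(t)$, where $N(t)=\int_1^t\gamma^{-1}$. By (\ref{MVI}), as $t\to\infty$,
\begin{equation}\label{Ninf}
N^{-1}\to Q_\infty\begin{pmatrix}1&an/c\\an/c&n/m\end{pmatrix},\qquad
Q_\infty=\frac{m}{1-a^2mn/c^2}>0 .
\end{equation}
This holds for $n=0$ as well. The matrices $t\gamma^{-1}$ and $t^2(\gamma^{-1})'$ are bounded for $t\ge1$. From $(N^{-1})'=-N^{-1}\gamma^{-1}N^{-1}$ we therefore get $(N^{-1})'=O(t^{-1})$ and $(N^{-1})''=O(t^{-2})$.

Moreover, $t\,(N^{-1})'_{11}\to0$. For $n>0$ this holds because $t\gamma^{-1}\to0$. For $n=0$ it holds because $t\gamma^{-1}\to\operatorname{diag}(0,1)$ and $(N^{-1})_{21}\to0$. Consequently
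\begin{equation}\label{Qb}
\|\mathcal Q\|+\|\mathcal Q'\|\le C\quad\text{and}\quad Q\ge 1/C\quad\text{for }\theta\ge-1,\qquad
\lim_{\theta\to\infty}Q=Q_\infty .
\end{equation}

\subsection{A differential inequality}

Uniqueness of the root of (\ref{master}) will follow from an upper bound on $Q'/Q$. Let $S_r(\theta)=(2/r)\sinh(r\theta/2)$ and $S_0=\theta$. Then $I_r=(u\tau)^{-r/2}S_r$ and $\tau-u=(u\tau)^{1/2}S_1$. Formula (\ref{MVI}) becomes $M_{11}=(u\tau)^pe^{-\ell(\theta)}$, with the even functions
\[
\ell=\ell_1+\ell_2,\qquad \ell_1=\log\frac{S_m}{S_1},\qquad
\ell_2=\log\bigl(1-a^2e^{-L}\bigr),\qquad L=\log\frac{S_mS_n}{S_c^2}.
\]
With $P=p-\ell'$, differentiation gives
\begin{equation}\label{Q}
Q=P\,e^{(p-1)\theta-\ell},\qquad \frac{Q'}{Q}=P-1-\frac{\ell''}{P}.
\end{equation}
We estimate $\ell_1$, $L$ and $\ell_2$ in turn for $\theta\ge0$.

First, $\ell_1''=S_1^{-2}-S_m^{-2}\ge0$, $\ell_1'(0)=0$ and $\ell_1'(\infty)=p-1$. Hence
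\begin{equation}\label{l1}
0\le\ell_1'\le p-1,\qquad \ell_1''\ge0 .
\end{equation}

Next, $L$ is a second difference of $\log S_r$ with respect to $r$. Therefore
\begin{equation}\label{L}
L=\int_{-d}^{d}(d-|t|)\,\frac{G\bigl((c+t)\theta/2\bigr)}{(c+t)^2}\,dt\ \ge0,\qquad
G(x)=1-\frac{x^2}{\sinh^2x}.
\end{equation}
Put $g_1=x/\sinh x$ and $g_2=\coth x-1/x$. For $x\ge0$ we have $g_1\le(1+x^2/6)^{-1}$, $0\le g_2\le x/3$ and $g_2'\ge0$. Since $G'=2g_1^2g_2$ and $G''=2g_1^2g_2'-4g_1^2g_2^2$,
\[
0\le G'\le\frac{2x/3}{(1+x^2/6)^2}\le\omega:=\frac{3\sqrt2}{8},\qquad
G''\ge-\frac{4x^2/9}{(1+x^2/6)^2}\ge-\frac23 .
\]
Also, because $d\le c$,
\[
\int_{-d}^d\frac{d-|t|}{c+t}\,dt=\int_0^d\frac{d-t}{c-t}\,\frac{2c}{c+t}\,dt\le\frac{2d^2}{c}.
\]
Differentiating (\ref{L}) with respect to $\theta$ now gives
\begin{equation}\label{Lb}
0\le L'\le\frac{\omega d^2}{c}\le\frac{\omega}{\sqrt2},\qquad L''\ge-\frac{d^2}{6}.
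\end{equation}

Finally, let $h=a^2e^{-L}/(1-a^2e^{-L})$. Then $0\le h\le a^2/(1-a^2)=\kappa^2/d^2$, and
\[
\ell_2'=hL',\qquad \ell_2''=hL''-hL'^2-(hL')^2 .
\]
The condition $c+d>1$ gives $\kappa^2=1-c^2-d^2<2c(1-c)$, so that $\kappa^2<1/2<c$. With (\ref{Lb}) we obtain
\begin{equation}\label{l2}
0\le\ell_2'\le\omega<0.54,\qquad
\ell_2''\ge-\frac1{12}-\frac9{32}\Bigl(1+\frac1{\sqrt2}\Bigr)>-0.57 .
\end{equation}

By (\ref{l1}) and (\ref{l2}), we have $0.46<P<1.21$ and $Q'/Q\le P-1+0.57/P$. The last expression is convex in $P$ and is less than $0.7$ at both ends of this interval. So $Q'/Q<0.7$ for $\theta\ge0$. By continuity there is $\theta_1\in(0,1)$ such that
\begin{equation}\label{key}
Q'(\theta)\le\tfrac34\,Q(\theta)\qquad\text{for }\theta\ge-\theta_1 .
\end{equation}

\subsection{Radius of convergence of the deviation series}

Take the particle with $y_*=(Y,0)^T$ and $k=0$, $z_0=b=0$. For $\zeta=u/\tau=1-Z/\tau$, equation (\ref{master}) reads
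\begin{equation}\label{pure}
1-\zeta=\nu\,\varphi(\zeta),\qquad \varphi(\zeta)=\zeta^mQ(-\log\zeta)>0,\qquad \nu=\tfrac12Y^2\tau^{m-1}.
\end{equation}
The deviation series for $Z/\tau$ is the Taylor series of $1-\zeta(\nu)$.

For $\theta\le0$ we have $\ell'\le0$ and $\ell\le\ell_1\le(p-1)|\theta|$. By (\ref{Q}), it follows that $\varphi(\zeta)\ge p\,\zeta$ for $\zeta\ge1$.

Suppose that the Taylor series had radius greater than $1/p$. Its sum $\zeta(\nu)$ would be real analytic on $[-1/p,0]$. As $\nu$ decreases from $0$, equation (\ref{pure}) persists by analytic continuation as long as $\zeta>0$. For $\nu\le0$ it forces $\zeta\ge1$, so it holds on the whole interval. At $\nu=-1/p$ it gives $\zeta-1\ge\zeta$, a contradiction. The series therefore diverges for $|Y|>\sqrt{2/p}\;\tau^{1-p}$. A lower bound on the radius was found in (\ref{remainder}).

\emph{Thus, for $s>1$ the radius of convergence satisfies}
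\begin{equation}\label{radius}
r_0\,\tau^{1-s}\le\varrho(\tau)\le C\,\tau^{1-s},\qquad \tau\ge1 .
\end{equation}

\subsection{The deviation vector for all future times}

We return to arbitrary data and define
\[
Y=\lim_{u\to\infty}y_1(u)=y_{*1}+\frac{k_1}{m}-\frac{ak_2}{c},\qquad
\mu(u)=\frac12Y^2u^{m-1},\qquad
\delta(u)=\frac{|w|+|w|^2}{\sqrt{1+\mu}} .
\]
The number $Y$ is the amplitude of the fastest growing linear mode. It vanishes only on a hyperplane of initial data.

For $u\ge1$, equations (\ref{traj}) and (\ref{MVI}) give $y_1=Y+O(|w|u^{-c})$ and $y_2=O(|w|(1+\log u))$. Since $p-1<c$ and $q<1$,
\begin{equation}\label{xi}
\xi:=u^{A-1}y(u)=\bigl(Yu^{p-1},0\bigr)^T+\tilde\xi,\qquad |\tilde\xi|+|u\tilde\xi'|\le C|w| .
\end{equation}
In the same way, $|z/u|+|u(z/u)'|\le C(|w|+|w|^2)$, and $z/u\to b/2$ as $u\to\infty$.

Dividing (\ref{master}) by $u$ and using (\ref{scal}), we obtain
\begin{equation}\label{theta}
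e^\theta=1+\frac zu+\frac12\,\xi^T\mathcal Q(\theta)\,\xi=1+\mu\,Q(\theta)+\Delta(\theta,u).
\end{equation}
The second equality defines $\Delta$. By (\ref{Qb}) and (\ref{xi}),
\begin{equation}\label{Delta}
|\Delta|+|\Delta_\theta|+|u\Delta_u|\le C\delta\,(1+\mu)\qquad\text{for }\theta\ge-1,\ u\ge1 .
\end{equation}

Fix a sufficiently small $\delta_0>0$, depending only on the wave. Choose $u_1\ge1$ such that
\begin{equation}\label{u1}
\delta(u)\le\delta_0\quad\text{and}\quad 1+z/u>2/5\qquad\text{for all }u\ge u_1 .
\end{equation}
For small $|w|$ we can take $u_1=1$. For data of any size with $Y\neq0$ such a $u_1$ also exists, since $\mu\to\infty$ and $b>-1$.

Let $u\ge u_1$. Equation (\ref{theta}) has no root with $\theta\le-1$, because $\mathcal Q$ is positive definite and $e^{-1}<2/5$. For $\theta\ge-1$ put
\[
F=\theta-\log(1+\mu Q+\Delta),\qquad F_0=\theta-\log(1+\mu Q).
\]
By (\ref{Qb}) and (\ref{Delta}), the difference $F-F_0$ is $O(\delta)$, and so are its derivatives $\partial_\theta$ and $u\partial_u$. Since $F_0\le\theta$, we have $F<0$ on $[-1,-\theta_1]$. For $\theta\ge-\theta_1$, inequality (\ref{key}) gives $\partial_\theta F_0\ge1/4$, and hence $F_\theta\ge1/5$. So $F$ has exactly one zero $\theta(u)$. It differs by $O(\delta)$ from the unique zero $\theta_0\ge0$ of $F_0$.

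Since $u\partial_uF_0\le0$, the function $\tau(u)=ue^{\theta(u)}$ satisfies
\begin{equation}\label{mono}
\frac{d\log\tau}{d\log u}=1-\frac{uF_u}{F_\theta}\ge1-C\delta\ge\frac12 .
\end{equation}
It therefore increases strictly to infinity. Differentiating the identity $\tau-u-\Psi=\tau(1-e^{-F})$ with respect to $\tau$ at the root shows that $\mathcal D=F_\theta\ge1/5$ along the world line.

For the transverse part, (\ref{E}), (\ref{PsiXi}) and (\ref{scal}) give
\begin{equation}\label{XB}
\frac X\tau=R(\tau)E_0^{-T}B(\theta)\,\xi,\qquad
B(\theta)=e^{-\theta(A+1)}M(1,e^\theta)=(1-e^{-\theta})\,e^{-\theta A}N^{-1}(e^\theta).
\end{equation}
Both $B$ and $B'$ are $O(e^{-q\theta})$ for $\theta\ge-1$. Between $\theta_0$ and $\theta(u)$ this is $O((1+\mu)^{-1/2})$, because $q\ge1/2$ and $e^\theta\ge(1+\mu)/C$ there. Dropping $\tilde\xi$ and replacing $\theta$ by $\theta_0$ therefore changes (\ref{XB}) by $O(\delta)$.

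\emph{Thus, the part $u\ge u_1$ of the world line meets each rest space with $\tau\ge\tau(u_1)$ exactly once, and always at a regular point of the Fermi system. Its deviation vector is}
\begin{equation}\label{profile1}
\frac Z\tau=1-e^{-\theta_0}+O(\delta),\qquad
\frac X\tau=\operatorname{sgn}(Y)\sqrt{2\mu}\;R(\tau)E_0^{-T}B(\theta_0)\begin{pmatrix}1\\0\end{pmatrix}+O(\delta),
\end{equation}
\emph{where}
\begin{equation}\label{profile2}
\mu=\frac12Y^2u^{2s-2}=\frac{e^{\theta_0}-1}{Q(\theta_0)},\qquad \tau=u\,e^{\theta_0}\bigl(1+O(\delta)\bigr).
\end{equation}
\emph{For small initial data these formulas hold for all $u\ge1$, with $\delta\le2|w|$.}

For the particle of equation (\ref{pure}) the error terms vanish, and (\ref{profile1})--(\ref{profile2}) is an exact elementary solution with parameter $\theta_0$. For small data with $Y\ne0$, the motion leaves the linear regime when $\mu$ becomes of order one. This happens at times of order $|Y|^{-1/(s-1)}$.

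\subsection{Motion at late times}

Let $Y\neq0$, with no restriction on the size of the data. We write $\simeq$ when the ratio of the two sides tends to $1$ as $\tau\to\infty$. Since $\mu\to\infty$, equations (\ref{theta}), (\ref{Delta}) and (\ref{Qb}) give $e^\theta\simeq\mu Q_\infty$. In particular $u/\tau\to0$, and (\ref{mono}) gives $0<du/d\tau\le2u/\tau\to0$. Hence
\begin{equation}\label{late1}
u\simeq\left(\frac{2\tau}{Q_\infty Y^2}\right)^{1/(2s-1)},\qquad Z=\tau-u\simeq\tau,\qquad \frac{dZ}{d\tau}\to1 .
\end{equation}

It remains to compare the two components of $B\xi$ in (\ref{XB}). By (\ref{Ninf}), the first is asymptotic to $e^{-p\theta}Q_\infty Yu^{p-1}$.

Suppose that $a\neq0$. By (\ref{MVI}), $(N^{-1})_{21}\simeq Q_\infty an/c$ for $n>0$, and $(N^{-1})_{21}\simeq Q_\infty a/(c\theta)$ for $n=0$. Since $\theta\simeq(m-1)\log u$ and $\xi_2$ is bounded, the second component is asymptotic to $e^{-q\theta}(N^{-1})_{21}Yu^{p-1}$. It dominates, because $p>q$.

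Suppose that $a=0$. Then $N$ is diagonal and $\xi_2=O(u^{q-1}\log u)$. The ratio of the second component to the first is $O(u^{(m-2)d}\log u)$, which tends to zero.

In each case the relevant column of $E_0^{-T}$ has unit length. Substituting (\ref{late1}) and recalling that $a=0$ means $\kappa=0$, we find
\begin{equation}\label{late2}
|X|\simeq
\begin{cases}
\dfrac{2}{|Y|}\;\tau^{\,2-s}, & \kappa=0,\\[3mm]
\dfrac{n\,Q_\infty|aY|}{c}\left(\dfrac{2}{Q_\infty Y^2}\right)^{c/m}\tau^{\,1-(s-1)n/m}, & \kappa\neq0,\ n>0,\\[4mm]
\dfrac{2|a|\sqrt{2m}}{m-1}\;\dfrac{\tau}{\log\tau}, & \kappa\neq0,\ n=0 .
\end{cases}
\end{equation}

\emph{Thus, every particle with $Y\neq0$ has $|X|/Z\to0$ and $|\eta|/\tau\to1$.}

For the same particle the linear solution (\ref{orders}) gives $|X^{(1)}|\simeq|Y|\tau^s/\sin\alpha$ and $Z^{(1)}=O(\tau)$. At late times it is therefore wrong in both direction and magnitude, however small the initial separation.

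\section{Conclusion}

The finite deviation of geodesics inside a plane gravitational wave has been reduced to one scalar equation. Its root gives the deviation vector and the tidal acceleration at any amplitude of the wave, and the same construction gives the exact metric in the Fermi frame. For the Bianchi type VI wave all the functions involved are elementary.

The vacuum Bianchi waves fall into two classes. In types IV and VII, and in type VI with $|\cos\beta|+\sin\alpha\sin\beta\le1$, the linear solutions of \cite{VI,IV,VII} are the first term of a series that converges, for small data, at all future times. In the other type VI waves the radius of convergence shrinks as $\tau^{1-s}$, and a generic neighbouring particle is eventually carried along with the wave. Its distance from the observer then grows as $\tau$, while its proper time grows only as $\tau^{1/(2s-1)}$. For constant polarization the transverse exponent changes from $s$ to $2-s$.

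These results concern test particles and the future evolution, with distance and simultaneity defined in the observer's Fermi frame. In that setting they give the time up to which linear tidal accelerations may be used to describe the action of such a primordial wave on matter, and they supply the motion after that time.

\begin{thebibliography}{99}

\bibitem{Siklos} S.T.C. Siklos, Some Einstein spaces and their global properties, J. Phys. A \textbf{14}, 395 (1981).

\bibitem{OOF} K.E. Osetrin, V.V. Obukhov, A.E. Filippov, Homogeneous spacetimes and separation of variables in the Hamilton--Jacobi equation, J. Phys. A \textbf{39}, 6641 (2006).

\bibitem{VI} K. Osetrin, E. Osetrin, E. Osetrina, Deviation of geodesics and particle trajectories in a gravitational wave of the Bianchi type VI universe, arXiv preprint (September 2022).

\bibitem{IV} K. Osetrin, E. Osetrin, E. Osetrina, Eur. Phys. J. Plus \textbf{137}, 856 (2022).

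\bibitem{VII} K. Osetrin, E. Osetrin, E. Osetrina, Gravitational wave of the Bianchi VII universe: particle trajectories, geodesic deviation and tidal accelerations, arXiv:2206.15234.

\bibitem{Sym} K. Osetrin, E. Osetrin, E. Osetrina, Deviation of geodesics, particle trajectories and the propagation of radiation in gravitational waves in Shapovalov type III wave spacetimes, Symmetry \textbf{15}, 1455 (2023).

\bibitem{ZC} Q.-L. Zhao, L.-M. Cao, Decay criteria for asymptotic freedom in plane gravitational waves, arXiv:2605.29636.

\bibitem{Hod} D.E. Hodgkinson, A modified equation of geodesic deviation, Gen. Relativ. Gravit. \textbf{3}, 351 (1972).

\bibitem{Baz} S.L. Ba\.za\'nski, Kinematics of relative motion of test particles in general relativity, Ann. Inst. H. Poincar\'e A \textbf{27}, 115 (1977).

\bibitem{Vines} J. Vines, Geodesic deviation at higher orders via covariant bitensors, arXiv:1407.6992.

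\bibitem{Kim} J.-H. Kim, Geodesic deviation to all orders via a tangent bundle formalism, arXiv:2509.23600.

\bibitem{FGHN} \'E.\'E. Flanagan, A.M. Grant, A.I. Harte, D.A. Nichols, Persistent gravitational wave observables: nonlinear plane wave spacetimes, Phys. Rev. D \textbf{101}, 104033 (2020), arXiv:1912.13449.

\bibitem{Rakh} M. Rakhmanov, Fermi-normal, optical, and wave-synchronous coordinates for spacetime with a plane gravitational wave, Class. Quantum Grav. \textbf{31}, 085006 (2014), arXiv:1409.4648.

\bibitem{BM} D. Bini, B. Mashhoon, Peculiar velocities in dynamic spacetimes, arXiv:1405.4430.

\bibitem{MM} F.K. Manasse, C.W. Misner, Fermi normal coordinates and some basic concepts in differential geometry, J. Math. Phys. \textbf{4}, 735 (1963).

\bibitem{BO} M. Blau, M. O'Loughlin, Homogeneous plane waves, Nucl. Phys. B \textbf{654}, 135 (2003).

\bibitem{HD} A.I. Harte, T.D. Drivas, Caustics and wave propagation in curved spacetimes, Phys. Rev. D \textbf{85}, 124039 (2012).

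\bibitem{BG} D. Baskaran, L.P. Grishchuk, Components of the gravitational force in the field of a gravitational wave, arXiv:gr-qc/0309058.

\end{thebibliography}

\end{document}
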